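\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=4pt}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
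\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\ca}{\textup{($\alpha$)}}
\newcommand{\cad}{\textup{($\alpha'$)}}
\newcommand{\cb}{\textup{($\beta$)}}
\newcommand{\cg}{\textup{($\gamma$)}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[Homological ideals with $d$-abelian quotient]{Homological ideals of $(d+2)$-angulated categories with $d$-abelian quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Calabi--Yau category, cluster tilting object, $d$-abelian category, $d$-cluster tilting subcategory, $(d+2)$-angulated category, finitistic dimension, Gorenstein algebra, homological functor, Serre quotient}

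\begin{abstract}
Let $\cT$ be a $(d+2)$-angulated category and $I$ the ideal of morphisms annihilated by a homological functor. For the functor $\cT(T,-)$ on a $\Hom$-finite category with Serre duality, Jacobsen and J\o rgensen determined when $\cT/I$ embeds as a $d$-cluster tilting subcategory of $\modf \End T$. They also proved that $\End T$ is $d$-Gorenstein in the special case where $T$ is cluster tilting.

We give necessary and sufficient conditions for the idempotent completion of $\cT/I$ to be $d$-abelian, valid for every $\cT$ and every homological functor. There is no base field, no Krull--Schmidt property, no Serre functor, and no representing object. When the conditions hold, the ambient abelian category has finitistic dimensions at most $d$. It is $d$-Gorenstein in several general situations, for instance when $\cT$ is Krull--Schmidt.

For the functor $\cT(T,-)$, two of the three conditions of Jacobsen--J\o rgensen are replaced by explicit conditions on the summands of $T$, and $\End T$ is shown to be $d$-Gorenstein whenever $\cT/I$ is $d$-abelian, whether or not $T$ is rigid. If $\cT$ is connected, not semisimple, and $2d$-Calabi--Yau, then a non-zero object gives a $d$-abelian quotient only if it is cluster tilting.
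\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Cluster tilting objects produce abelian quotients of triangulated categories, and $d$-abelian quotients of $(d+2)$-angulated categories, but they do not produce all such quotients. This paper determines when an arbitrary homological functor gives a $d$-abelian quotient, and shows that the homological restrictions known from cluster tilting persist far beyond that case.

\subsection{Classic background}

Let $T$ be a cluster tilting object of a $\Hom$-finite triangulated category $\cT$, and set $\Gamma = \End_{\cT} T$. By Keller--Reiten \cite{KR} and K\"onig--Zhu \cite{KZ}, the functor $\cT(T,-)$ identifies $\cT/[\add \Sigma T]$ with $\modf \Gamma$, and $\Gamma$ is $1$-Gorenstein. Beligiannis \cite{Bel} obtained extensions and converses for rigid subcategories.

Grimeland and Jacobsen dropped rigidity and characterised the objects $T$ for which $\cT(T,-)$ is full and essentially surjective \cite[thm.\ 1]{GJ}. If $\cT$ is connected and $2$-Calabi--Yau with finitely many indecomposables, they proved that such an object is Schurian or cluster tilting \cite[thm.\ 2]{GJ}.

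\subsection{Primer on $d$-abelian quotients}

Fix an integer $d \geqslant 1$. We use the $(d+2)$-angulated categories of Geiss--Keller--Oppermann \cite[def.\ 2.1]{GKO} and the $d$-abelian categories of Jasso \cite[def.\ 3.1]{Jasso}. A complex $X_0 \to \cdots \to X_{d+1}$ in an additive category is \emph{right $d$-exact} if
\[
  0 \to \Hom(X_{d+1},Y) \to \cdots \to \Hom(X_1,Y) \to \Hom(X_0,Y)
\]
is exact for each $Y$. Left $d$-exactness is dual, and \emph{$d$-exact} means both. The category is \emph{$d$-abelian} if idempotents split, each morphism begins a right $d$-exact complex and ends a left $d$-exact complex, each monomorphism begins a $d$-exact complex, and each epimorphism ends one.

\begin{Definition}[{\cite[def.\ 5.3]{OT}}]
\label{def:OT}
An object $T$ of a $(d+2)$-angulated category $\cT$ with $d$-suspension $\Sigma^d$ is \emph{Oppermann--Thomas cluster tilting} if $\cT(T,\Sigma^d T) = 0$ and for each $X \in \cT$ there is a $(d+2)$-angle
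\begin{equation}
\label{equ:resolution}
  T_d \to \cdots \to T_0 \to X \xrightarrow{h} \Sigma^d T_d
\end{equation}
with all $T_i$ in $\add T$.
\end{Definition}

We call an abelian category \emph{$d$-Gorenstein} if its projective objects have injective dimension $\leqslant d$ and its injective objects have projective dimension $\leqslant d$. All dimensions are defined by the vanishing of Yoneda $\Ext$ groups. The starting point of this paper is the following result.

\begin{Theorem}[{Jacobsen--J\o rgensen, \cite[thms.\ 0.5 and 0.6]{JJ}}]
\label{thm:JJ}
Let $\cT$ be a $\Hom$-finite $(d+2)$-angulated category over an algebraically closed field, with split idempotents and a Serre functor. Let $T \in \cT$ and $\Gamma = \End_{\cT} T$.
\begin{enumerate}
  \item The functor $\cT(T,-) : \cT \to \modf \Gamma$ is full with $d$-cluster tilting essential image if and only if $T$ satisfies conditions \textup{(a)}, \textup{(a')}, and \textup{(b)} of \cite[def.\ 3.1]{JJ}.
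  \item If $T$ is Oppermann--Thomas cluster tilting, then these conditions hold and $\modf \Gamma$ is $d$-Gorenstein.
\end{enumerate}
\end{Theorem}

Condition (b) is recalled below. Conditions (a) and (a') range over all $\Gamma$-modules which are $\Ext$-orthogonal to the essential image, and require their minimal (co)presentations to have suitable completions to $(d+2)$-angles.

Part (ii) was extended to cluster tilting subcategories by Zhou--Zhu \cite[thm.\ 1.3]{ZZ}, who retain $\Hom$-finiteness and a Serre functor for the Gorenstein property. Liu--Zhou \cite{LZ} obtained $d$-abelian quotients from cluster tilting subcategories of $d$-exangulated categories. Both papers give sufficient conditions. Our aim is a necessary and sufficient condition with none of the hypotheses of Theorem \ref{thm:JJ}, together with a version of part (ii) which does not assume cluster tilting.

\subsection{This paper}

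Categories are taken to be essentially small, and subcategories to be full and closed under isomorphisms. An additive functor from a $(d+2)$-angulated category to an abelian category is \emph{homological} if it sends $(d+2)$-angles to exact sequences.

\begin{Setup}
\label{set:blanket}
Throughout, $\cT$ is a $(d+2)$-angulated category, $G : \cT \to \cG$ is a homological functor, and $I$ is the ideal of morphisms $f$ with $Gf = 0$.

We view $\cT$ as a subcategory of the abelian category $\cF = \modf \cT$ of finitely presented contravariant functors. The images in $\cF$ of the morphisms in $I$ form a Serre subcategory $\cB$; see Section \ref{sec:H}. Let $\cE$ be the smallest Serre subcategory containing $\cB$ and $\Sigma^d \cB$, and set
\[
  \cA = \cF/\cB, \qquad \cA_0 = \cF/\cE.
\]
The quotient functor $\cF \to \cA$ and its restriction to $\cT$ are denoted by $H$, and $\cD = \add H(\cT)$.
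\hfill $\Box$
\end{Setup}

The functor $H : \cT \to \cA$ is homological and annihilates the same morphisms as $G$. In the situation of Theorem \ref{thm:JJ} we have $\cA = \modf \Gamma$ and $H = \cT(T,-)$, see Lemma \ref{lem:identify}.

The first main result uses four conditions which are stated in Definition \ref{def:conditions}. Conditions \ca\ and \cad\ are dual to each other and are weak forms of rigidity, \cb\ takes the place of (b), and \cg\ says that $\cA_0$ has finite global dimension.

\begin{Theorem}
\label{thm:A}
The following statements are equivalent.
\begin{enumerate}
  \item The idempotent completion of $\cT/I$ is $d$-abelian.
  \item The functor $H : \cT \to \cA$ is full, and $\cD$ is a $d$-cluster tilting subcategory of $\cA$.
  \item Conditions \ca, \cb, and \cg\ hold.
  \item[\textup{(iii')}] Conditions \cad, \cb, and \cg\ hold.
\end{enumerate}
They imply $\gldim \cA_0 \leqslant d$.
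\end{Theorem}

The second main result restricts the abelian categories which can occur.

\begin{Theorem}
\label{thm:B}
Assume that the equivalent statements of Theorem \ref{thm:A} hold.
\begin{enumerate}
  \item If an object of $\cA$ has finite projective dimension, then this dimension is at most $d$. The same is true for injective dimension. In particular, $\gldim \cA$ is infinite or at most $d$.
  \item The category $\cA$ is $d$-Gorenstein in each of the following cases:
  \begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt]
    \item $\cT$ is Krull--Schmidt;
    \item $\cA$ is noetherian or artinian;
    \item $I = \{ f \mid \cT(\cP,f) = 0 \}$ for a contravariantly finite additive subcategory $\cP \subseteq \cT$.
  \end{enumerate}
\end{enumerate}
\end{Theorem}

Part (i) has no additional hypothesis. We do not know whether part (ii) remains true outside the three cases listed.

Next we make Theorem \ref{thm:A} explicit for representable functors. Let $\cT$ be Krull--Schmidt and let $\cP = \add \cP$ be a contravariantly finite subcategory. Take $G$ to be the functor $\cT \to \modf \cP$ given by $X \mapsto \cT(-,X)|_{\cP}$, and set $\cQ = \cP \cap \Sigma^{-d}\cP$. Consider these conditions, the first of which is from \cite{JJ}.
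\begin{enumerate}
  \item[(b)] Each indecomposable $X$ with $\cT(\cP,X) \neq 0$ admits a $(d+2)$-angle \eqref{equ:resolution} with all $T_i$ in $\cP$ and $h \in I$.
  \item[(s)] Each indecomposable $P \in \cP$ satisfies $\Sigma^d P \in \cP$ or $\cT(\cP,\Sigma^d P) = 0$.
  \item[(s')] Each indecomposable $P \in \cP$ satisfies $\Sigma^{-d} P \in \cP$ or $\cT(\Sigma^{-d}P,\cP) = 0$.
  \item[(g)] The category $\modf \cQ$ has finite global dimension.
\end{enumerate}
We will see that $\modf \cQ$ is abelian if (s) or (s') holds.

\begin{Theorem}
\label{thm:C}
For $\cT$ and $\cP$ as above, the following statements are equivalent.
\begin{enumerate}
  \item $\cT/I$ is $d$-abelian.
  \item The functor $\cT \to \modf \cP$ is full with $d$-cluster tilting essential image.
  \item Conditions \textup{(b)}, \textup{(s)}, and \textup{(g)} hold.
  \item[\textup{(iii')}] Conditions \textup{(b)}, \textup{(s')}, and \textup{(g)} hold.
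\end{enumerate}
They imply that $\modf \cP$ is $d$-Gorenstein and that $\gldim \modf \cQ \leqslant d$.
\end{Theorem}

For $\cP = \add T$, this strengthens both parts of Theorem \ref{thm:JJ} in their original setting. Conditions (a) and (a') are replaced by a test on the indecomposable summands of $T$ and the finiteness of one global dimension. The algebra $\Gamma$ is $d$-Gorenstein for \emph{every} $T$ as in Theorem \ref{thm:JJ}(i).

Finally, there is a converse to Theorem \ref{thm:JJ}(ii), which extends \cite[thm.\ 2]{GJ} to all $d$ and to categories with infinitely many indecomposables. We call $\cT$ \emph{connected} if it is not the product of two non-zero $\Sigma^d$-stable subcategories, and \emph{semisimple} if its radical is zero.

\begin{Corollary}
\label{cor:CY}
Let $\cT$ be $\Hom$-finite over a field, with split idempotents and a Serre functor $S$. Assume that $\cT$ is connected and not semisimple. Let $T \neq 0$ and $G = \cT(T,-)$. Then $T$ is Oppermann--Thomas cluster tilting if and only if $\cT/I$ is $d$-abelian and $\add ST = \add \Sigma^{2d}T$.

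In particular, if $\cT$ is $2d$-Calabi--Yau, then $\cT/I$ is $d$-abelian if and only if $T$ is Oppermann--Thomas cluster tilting.
\end{Corollary}

The proofs of Theorems \ref{thm:A} and \ref{thm:B} cannot use minimal resolutions, since $\cA$ may have no non-zero projectives. They rest instead on two facts about extensions when \cb\ holds: classes in $\Ext^d_{\cA}(HX,HY)$ are realised by $(d+2)$-angles (proof of Lemma \ref{lem:N}), and classes in $\Ext^n_{\cA}(M,HY)$ with $n > d$ factor through objects of $H(\Sigma^d\cB)$ (Lemma \ref{lem:factor}).

Sections \ref{sec:abelian} and \ref{sec:H} contain preparations on abelian categories and on $H$, and Section \ref{sec:conditions} introduces and reformulates the conditions. Theorem \ref{thm:A} is proved in Sections \ref{sec:necessary} and \ref{sec:sufficient}, Theorem \ref{thm:B} in Section \ref{sec:B}, and Theorem \ref{thm:C} and its corollary in Section \ref{sec:C}. The examples in Section \ref{sec:examples} show that the conditions are independent and the bounds sharp.

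\section{Lemmas on abelian categories}
\label{sec:abelian}

In this section $\cA$ can be any abelian category. Yoneda products are written as compositions. We often use that a class in $\Ext^n(M,U)$ with $n \geqslant 1$ is annihilated by some epimorphism onto $M$ and by some monomorphism out of $U$.

\begin{Lemma}
\label{lem:shift}
Let $m \geqslant 1$ and let $\varepsilon \in \Ext^m(M,K)$ be the class of an exact sequence $0 \to K \to E_{m-1} \to \cdots \to E_0 \to M \to 0$. If $\Ext^i(E_j,V) = 0$ for all $j$ and $1 \leqslant i \leqslant m-1$, then the following sequence is exact:
\[
  \Hom(E_{m-1},V) \to \Hom(K,V) \xrightarrow{c \,\mapsto\, c\varepsilon} \Ext^m(M,V) \to \Ext^m(E_0,V).
\]
\end{Lemma}

\begin{proof}
Cut the sequence into short exact sequences $0 \to K_{j+1} \to E_j \to K_j \to 0$ with $K_0 = M$ and $K_m = K$. Up to sign, the middle map is the composition of the connecting maps $\partial_j : \Ext^{m-j-1}(K_{j+1},V) \to \Ext^{m-j}(K_j,V)$. By hypothesis, $\partial_j$ is injective for $j \leqslant m-2$ and surjective for $j \geqslant 1$. So the composition has the kernel of $\partial_{m-1}$ and the image of $\partial_0$.
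\end{proof}

\begin{Definition}[{\cite{Iyama}, \cite[def.\ 3.14]{Jasso}}]
A subcategory $\cD \subseteq \cA$ is \emph{$d$-rigid} if $\Ext^i(\cD,\cD) = 0$ for $1 \leqslant i \leqslant d-1$. It is \emph{$d$-cluster tilting} if it is generating, cogenerating, and functorially finite, and
\begin{align*}
  \cD &= \{ U \mid \Ext^i(\cD,U) = 0 \text{ for } 1 \leqslant i \leqslant d-1 \} \\
      &= \{ U \mid \Ext^i(U,\cD) = 0 \text{ for } 1 \leqslant i \leqslant d-1 \}.
\end{align*}
\end{Definition}

If $\cD$ is $d$-cluster tilting, then it is $d$-abelian, and each $U \in \cA$ has a resolution
\begin{equation}
\label{equ:Dres}
  0 \to D_{d-1} \to \cdots \to D_0 \to U \to 0
\end{equation}
with $D_i \in \cD$; see \cite[thm.\ 3.16 and the dual of prop.\ 3.17]{Jasso}. The next criterion uses the same splitting argument as \cite[lem.\ 1.6 and prop.\ 4.6]{JJ}.

\begin{Lemma}
\label{lem:CT}
Let $\cD = \add \cD$ be $d$-rigid. Suppose that for each $U \in \cA$ there are exact sequences
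\[
  0 \to U \to D^0 \to \cdots \to D^{d-1} \to K \to 0, \qquad
  0 \to K' \to D_{d-1} \to \cdots \to D_0 \to U \to 0
\]
with $D^i, D_i \in \cD$, which represent zero in $\Ext^d(K,U)$ and $\Ext^d(U,K')$. Then $\cD$ is $d$-cluster tilting.
\end{Lemma}

\begin{proof}
Let $V$ satisfy $\Ext^i(\cD,V) = 0$ for $1 \leqslant i \leqslant d-1$. By Lemma \ref{lem:shift} applied to the first sequence, each morphism $U \to V$ extends to $D^0$. Taking $V \in \cD$ shows that the monomorphism $U \to D^0$ is a left $\cD$-approximation. If $U$ itself satisfies the vanishing condition, then taking $V = U$ shows $U \in \cD$. The remaining requirements follow dually from the second sequence.
\end{proof}

A Serre subcategory $\cS \subseteq \cA$ has the \emph{Artin--Rees property} if, whenever $W \subseteq U$ with $W \in \cS$, there is $V \subseteq U$ with $U/V \in \cS$ and $V \cap W = 0$. The following is an abstract form of Deligne's formula \cite{Deligne}; see \cite{BLH} for related results. We include a proof of the version we need.

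\begin{Lemma}
\label{lem:Deligne}
If $\cS$ has the Artin--Rees property, then the canonical map
\[
  \varinjlim_{M'} \Ext^n_{\cA}(M',U) \to \Ext^n_{\cA/\cS}(M,U)
\]
is bijective for each $n \geqslant 0$. Here $M'$ ranges over the subobjects of $M$ with $M/M' \in \cS$.
\end{Lemma}

\begin{proof}
Fix $M$ and write the map as $\phi^n : E^n(U) \to \Ext^n_{\cA/\cS}(M,U)$. The colimit is directed, so a short exact sequence in $\cA$ gives long exact sequences on both sides, compatible with $\phi$.

Let $n = 0$. A morphism $M' \to U$ which vanishes in $\cA/\cS$ has image in $\cS$. Restricting to its kernel shows that it is zero in $E^0(U)$. A morphism $M \to U$ in $\cA/\cS$ is represented by some $M' \to U/W$ with $W \in \cS$. Pulling back $U \to U/W$ gives $0 \to W \to E \to M' \to 0$. Choose $V \subseteq E$ with $E/V \in \cS$ and $V \cap W = 0$. Then $V$ maps isomorphically onto a subobject of $M$ with quotient in $\cS$, and $V \to U$ represents the given morphism. So $\phi^0$ is bijective.

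Each monomorphism out of $U$ in $\cA/\cS$ is, up to an isomorphism of its target, the image of a monomorphism in $\cA$. Indeed, after a pushout it is represented by a morphism $f : U \to V$ in $\cA$, and $\Ker f \in \cS$. Choose $U_1 \subseteq U$ with $U/U_1 \in \cS$ and $U_1 \cap \Ker f = 0$, and use $U \to V \oplus U/U_1$.

Now let $n \geqslant 1$ and assume that $\phi^{n-1}$ is bijective for all $U$. A class in $\Ext^n_{\cA/\cS}(M,U)$ is annihilated by a monomorphism $U \to V$ of $\cA$. It therefore comes from $\Ext^{n-1}_{\cA/\cS}(M,V/U)$, so is in the image of $\phi^n$. If $x \in \Ker \phi^n$, choose a monomorphism $U \to V$ annihilating $x$, and write $x = \partial y$ with $y \in E^{n-1}(V/U)$. Then $\phi^{n-1}y$ comes from $\Ext^{n-1}_{\cA/\cS}(M,V)$, so $y$ comes from $E^{n-1}(V)$, and $x = 0$.
\end{proof}

\section{Lemmas on the functor $H$}
\label{sec:H}

We return to Setup \ref{set:blanket}, and take $\Sigma^d$ to be an automorphism as in \cite{GKO}. Only axioms (F1)--(F3) of \cite[def.\ 2.1]{GKO} will be used, never the higher octahedral axiom.

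By \cite[prop.\ 2.5]{GKO}, the category $\cF$ is abelian, the objects of $\cT$ are projective and injective in $\cF$, and each $(d+2)$-angle extends by rotation to a long exact sequence in $\cF$. Hence each object of $\cF$ is the image, the kernel, and the cokernel of suitable morphisms of $\cT$. The functor $\Sigma^d$ extends to an exact automorphism of $\cF$, given by $(\Sigma^d N)(X) = N(\Sigma^{-d}X)$.

The right exact extension of $G$ to $\cF$ is exact, because $G$ preserves the exactness of the projective resolutions supplied by $(d+2)$-angles. Its kernel is $\cB$, which is thus a Serre subcategory, and it induces a faithful exact functor $\overline{G} : \cA \to \cG$. This way of describing homological ideals is standard for triangulated categories, see \cite{Krause}.

We use the basic properties of Serre quotients from \cite[ch.\ III]{Gabriel}. In particular, each subobject of $HN$ is of the form $HL$ with $L \subseteq N$. A subobject $N_1 \subseteq N$ in $\cF$ is called \emph{dense} if $N/N_1 \in \cB$.

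The setup is self-dual. The category $\cT^{\op}$ is $(d+2)$-angulated with $d$-suspension $\Sigma^{-d}$, and $\modf(\cT^{\op}) \simeq \cF^{\op}$ since the objects of $\cT$ are injective and cogenerate $\cF$. Passing to $\cT^{\op}$ replaces $\cA$ by $\cA^{\op}$, and $\cA_0$ by $(\cF/\Sigma^{-d}\cE)^{\op} \simeq \cA_0^{\op}$.

\begin{Lemma}
\label{lem:lift}
For each morphism $\varphi : U \to HN$ in $\cA$, there are $Z \in \cT$, an epimorphism $\pi : HZ \to U$, and a morphism $z : Z \to N$ with $\varphi\pi = Hz$.

Consequently, if $X \in \cT$ and $\xi \in \Ext^n_{\cA}(HX,V)$ with $n \geqslant 1$, then there is $p : Z \to X$ in $\cT$ such that $Hp$ is an epimorphism and $\xi \circ Hp = 0$.
\end{Lemma}

\begin{proof}
Write $U = HN'$ and represent $\varphi$ by a morphism $N'_1 \to N/N_0$, where $N'_1 \subseteq N'$ is dense and $N_0 \in \cB$. Choose an epimorphism $Z \to N'_1$, and use projectivity of $Z$ to lift $Z \to N/N_0$ to $N$. For the last statement, let $\varphi$ be an epimorphism annihilating $\xi$.
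\end{proof}

\begin{Lemma}
\label{lem:identify}
\begin{enumerate}
  \item If $G$ is full and each object of $\cG$ is a quotient of some $GX$, then $\overline{G} : \cA \to \cG$ is an equivalence.
  \item Let $\cP \subseteq \cT$ be a contravariantly finite additive subcategory and let $GX = \cT(-,X)|_{\cP}$. Then $\cB$ consists of the functors vanishing on $\cP$, and $\cA \simeq \modf \cP$. Each $N \in \cF$ has a smallest dense subobject $tN$, and $tN$ is a quotient of an object of $\cP$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The faithful functor $\overline{G}$ is bijective on $\Hom_{\cA}(HX,HY)$ for $X,Y \in \cT$, because $G$ is full. Each object of $\cA$ is both a cokernel and a kernel of morphisms in $H(\cT)$, so the exact functor $\overline{G}$ is fully faithful. Each object of $\cG$ is the cokernel of some $Gf$, so $\overline{G}$ is essentially surjective.

(ii): Weak kernels in $\cT$ and right $\cP$-approximations show that $\cP$ has weak kernels and that each $GX$ is finitely presented. So $\modf \cP$ is abelian, and restriction is an exact functor $\cF \to \modf \cP$ extending $G$. It has a fully faithful left adjoint, the right exact extension of $\cP \subseteq \cT$, so it is a Serre quotient functor. For the last claim, choose an epimorphism $X \to N$ with $X \in \cT$ and a right $\cP$-approximation $P \to X$. The image of $P \to N$ is dense, and is contained in every dense subobject.
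\end{proof}

Let $Y \in \cT$ and let $L \subseteq Y$ be a subobject in $\cF$. Choose a morphism $Y \to Y^0$ of $\cT$ with kernel $L$, and complete it to a $(d+2)$-angle $Y \to Y^0 \to \cdots \to Y^d \to \Sigma^d Y$. This gives an exact sequence
\[
  0 \to Y/L \to Y^0 \to \cdots \to Y^d \to \Sigma^d L \to 0.
\]
Applying $H$ gives a class
\[
  \delta_{Y,L} \in \Ext^{d+1}_{\cA}\big( H\Sigma^d L, H(Y/L) \big).
\]
The underlying construction is the one used for Heller's parametrisation in \cite[sec.\ 3]{GKO}.

\begin{Lemma}
\label{lem:delta}
Let $\rho : Y' \to Y$ be a morphism of $\cT$, and let $L' \subseteq Y'$ and $L \subseteq Y$ satisfy $\rho(L') \subseteq L$. Denote the induced morphisms by $\rho_0 : L' \to L$ and $\overline{\rho} : Y'/L' \to Y/L$. Then
\[
  H\overline{\rho} \circ \delta_{Y',L'} = \delta_{Y,L} \circ H\Sigma^d\rho_0 .
\]
In particular, $\delta_{Y,L}$ does not depend on the choices made.
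\end{Lemma}

\begin{proof}
Since $Y^0$ is injective, $Y'/L' \to Y/L \to Y^0$ extends to $Y'^0$. Together with $\rho$ this gives a commutative square, which extends to a morphism of $(d+2)$-angles by (F3). It induces a morphism between the two exact sequences with end components $\overline{\rho}$ and $\Sigma^d\rho_0$.
\end{proof}

\section{The conditions \ca, \cad, \cb, \cg}
\label{sec:conditions}

This section states the conditions of Theorem \ref{thm:A} and translates them into properties of $\cA$.

\begin{Definition}
\label{def:conditions}
We consider the following conditions on the ideal $I$.
\begin{enumerate}
  \item[\ca] For each $g : Y \to Z$ in $I$, there are morphisms $m,u : Z \to Z'$ in $\cT$ such that $mg = ug$, $u \in I$, and $H(\Sigma^d m)$ is a monomorphism.
  \item[\cad] For each $g : Z \to Y$ in $I$, there are morphisms $p,u : Z' \to Z$ in $\cT$ such that $gp = gu$, $u \in I$, and $H(\Sigma^{-d}p)$ is an epimorphism.
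  \item[\cb] For each $(d+2)$-angle $X_0 \to \cdots \to X_{d+1} \xrightarrow{h} \Sigma^d X_0$ with $h \in I$, the complex $X_0 \to \cdots \to X_{d+1}$ is right $d$-exact in $\cT/I$.
  \item[\cg] The category $\cA_0$ has finite global dimension. (This includes the case $\cA_0 = 0$.)
\end{enumerate}
\end{Definition}

In \ca\ and \cad\ one can use $G$ instead of $H$. The requirements on $m$ and $p$ say that $\Ker m \in \Sigma^{-d}\cB$ and $\Coker p \in \Sigma^d\cB$.

Let $\cM$ be the idempotent completion of $\cT/I$. Then $H$ induces a faithful functor $\cM \to \cD$, also denoted by $H$. It is an equivalence if $H : \cT \to \cA$ is full.

\begin{Lemma}
\label{lem:beta}
The following statements are equivalent.
\begin{enumerate}
  \item Condition \cb\ holds.
  \item Each morphism $p : X_d \to X_{d+1}$ of $\cT$ for which $Hp$ is an epimorphism ends a right $d$-exact complex $X_0 \to \cdots \to X_{d+1}$ in $\cM$ whose image under $H$ is exact.
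  \item The functor $H : \cT \to \cA$ is full and $\cD$ is $d$-rigid.
\end{enumerate}
In particular, \cb\ is self-dual.
\end{Lemma}

\begin{proof}
Consider any complex $X_0 \to \cdots \to X_{d+1}$ in $\cM$ for which $HX_0 \to \cdots \to HX_{d+1} \to 0$ is exact. For $1 \leqslant m \leqslant d$, truncation gives an exact sequence
\begin{equation}
\label{equ:trunc}
  0 \to K_m \to HX_{d+1-m} \to \cdots \to HX_d \to HX_{d+1} \to 0
\end{equation}
with class $\varepsilon_m \in \Ext^m(HX_{d+1},K_m)$. For $m \leqslant d-1$, the object $K_m$ is the cokernel of $HX_{d-m-1} \to HX_{d-m}$. Hence, if $H$ is full, the complex is right $d$-exact if and only if
\begin{equation}
\label{equ:extend}
  \text{each morphism $K_m \to D$ with $D \in \cD$ and $1 \leqslant m \leqslant d-1$ extends to $HX_{d+1-m}$.}
\end{equation}

(i)$\Rightarrow$(ii): Complete $p$ to a $(d+2)$-angle. The morphism following $p$ is in $I$ because $Hp$ is an epimorphism.

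(ii)$\Rightarrow$(iii): Let $\varphi : HX \to HY$ be given with $X,Y \in \cT$. Lemma \ref{lem:lift} applied to $(1,\varphi) : HX \to H(X \oplus Y)$ gives $p : Z \to X$ and $z : Z \to Y$ such that $Hp$ is an epimorphism and $\varphi \circ Hp = Hz$. Take the complex provided by (ii) for $p$. The composition of $X_{d-1} \to Z$ with $z$ vanishes in $\cM$ since $H$ is faithful on $\cM$. So $z = fp$ in $\cM$ for some $f : X \to Y$, and $\varphi = Hf$. Thus $H$ is full.

We show $\Ext^m(\cD,\cD) = 0$ for $1 \leqslant m \leqslant d-1$ by induction on $m$. Given $\xi \in \Ext^m(HX,HY)$, choose $p$ annihilating it as in Lemma \ref{lem:lift}, and take the complex provided by (ii). By induction Lemma \ref{lem:shift} applies to \eqref{equ:trunc}, and gives $\xi = c\varepsilon_m$ for some $c : K_m \to HY$. By \eqref{equ:extend} we have $c\varepsilon_m = 0$.

(iii)$\Rightarrow$(i): For an angle as in \cb, statement \eqref{equ:extend} follows from Lemma \ref{lem:shift} because $\Ext^m(HX_{d+1},D) = 0$.
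\end{proof}

\begin{Lemma}
\label{lem:alpha}
Condition \ca\ holds if and only if, whenever $L \subseteq N$ in $\cF$ with $L \in \cB$, there is a dense subobject $N_1 \subseteq N$ with $N_1 \cap L \in \Sigma^{-d}\cB$.
\end{Lemma}

\begin{proof}
``Only if'': Choose an epimorphism $Y \to L$ and an embedding $N \subseteq Z$ with $Y,Z \in \cT$. The composition $g : Y \to Z$ is in $I$. Take $m$ and $u$ as in \ca\ and set $N_1 = N \cap \Ker u$. Then $N/N_1$ embeds in $\Img u \in \cB$. Since $m$ and $u$ agree on $L$, we have $N_1 \cap L \subseteq \Ker m \in \Sigma^{-d}\cB$.

``If'': Given $g : Y \to Z$ in $I$, apply the hypothesis to $L = \Img g \subseteq Z$, and set $J = N_1 \cap L$. Choose $m : Z \to Z'$ in $\cT$ with kernel $J$. The restriction of $m$ to $L$ factors through $L/J$, which embeds in $Z/N_1$. By injectivity of $Z'$ it extends to $Z/N_1$. The resulting morphism $u : Z \to Z/N_1 \to Z'$ is in $I$ and satisfies $ug = mg$.
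\end{proof}

From now on, $\cS \subseteq \cA$ is the Serre subcategory of objects $HN$ with $N \in \cE$. Then $\cA/\cS = \cA_0$, and $HN \in \cS$ if and only if $N \in \cE$.

\begin{Lemma}
\label{lem:AR}
Assume \ca.
\begin{enumerate}
  \item Each $N \in \cE$ has a subobject $N_0 \in \cB$ with $N/N_0 \in \Sigma^d\cB$.
  \item Each subobject of $HN$ with quotient in $\cS$ has the form $HN_1$, where $N_1 \subseteq N$ and $N/N_1 \in \Sigma^d\cB$.
  \item $\cS$ has the Artin--Rees property.
\end{enumerate}
\end{Lemma}

\begin{proof}
Applying $\Sigma^d$ to Lemma \ref{lem:alpha} gives:
\begin{equation}
\label{equ:shifted}
  \text{if $L \subseteq N$ and $L \in \Sigma^d\cB$, then some $N_1 \subseteq N$ has $N/N_1 \in \Sigma^d\cB$ and $N_1 \cap L \in \cB$.}
\end{equation}

(i): Write $\cU * \cV$ for the class of objects having a subobject in $\cU$ with quotient in $\cV$. This operation is associative. If $N/L \in \cB$ in \eqref{equ:shifted}, then $N_1 \in \cB$. Hence $\Sigma^d\cB * \cB \subseteq \cB * \Sigma^d\cB$, so $\cB * \Sigma^d\cB$ is closed under extensions. It is also closed under subobjects and quotients, so equals $\cE$.

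(ii): Write the subobject as $HN'$ with $N' \subseteq N$. Then $N/N' \in \cE$. Let $N_1$ be the preimage in $N$ of the subobject of $N/N'$ given by (i).

(iii): Consider $HL \subseteq HN$ with $L \subseteq N$ and $L \in \cE$. Dividing $L$ and $N$ by the subobject of $L$ given by (i), we can assume $L \in \Sigma^d\cB$. With $N_1$ as in \eqref{equ:shifted}, we have $HN/HN_1 \in \cS$ and $HN_1 \cap HL = 0$.
\end{proof}

\section{Proof of the implications \textup{(i)} $\Leftrightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(iii)} in Theorem \ref{thm:A}}
\label{sec:necessary}

We first study $\Ext$ groups in $\cA$ under condition \cb, in degrees at most $d$ and then in degrees above $d$.

\begin{Definition}
Let $i \geqslant 1$. An object $U \in \cA$ has \emph{property $(N_i)$} if, for all $X \in \cT$ and $\xi \in \Ext^i_{\cA}(HX,U)$, there is $p : X' \to X$ in $\cT$ with $\Coker p \in \Sigma^d\cB$ and $\xi \circ Hp = 0$.
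\end{Definition}

\begin{Lemma}
\label{lem:N}
Assume \cb.
\begin{enumerate}
  \item The objects of $\cD$ have $(N_i)$ for $1 \leqslant i \leqslant d$.
  \item Let $0 \to U' \to V \to U \to 0$ be exact. If $V$ has $(N_i)$ and $U'$ has $(N_{i+1})$, then $U$ has $(N_i)$.
  \item If each object of $\cA$ has $(N_1)$, then \cad\ holds.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): By Lemma \ref{lem:beta}, it is enough to consider $\xi \in \Ext^d(HX,HY)$ with $Y \in \cT$. By Lemma \ref{lem:lift} there is a $(d+2)$-angle
\[
  X_0 \to \cdots \to X_d \to X \xrightarrow{g} \Sigma^d X_0
\]
with $g \in I$ such that $\xi$ vanishes on $HX_d$. With the notation of \eqref{equ:trunc}, Lemma \ref{lem:shift} gives $\xi = c\varepsilon_d$ for some $c : K_d \to HY$. Since $H$ is full, the composition $HX_0 \to K_d \to HY$ equals $Hc_0$ for some $c_0 : X_0 \to Y$.

Set $h = (\Sigma^d c_0)g$. Then $h \in I$. Also $\Sigma^{-d}h \in I$, because $HX_0 \to K_d$ is the cokernel of $H\Sigma^{-d}g$. Complete $h$ to a $(d+2)$-angle
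\[
  Y \to Y_1 \to \cdots \to Y_d \xrightarrow{p} X \xrightarrow{h} \Sigma^d Y.
\]
It induces an exact sequence $0 \to HY \to HY_1 \to \cdots \to HY_d \to HX \to 0$. By (F2) and (F3) there is a morphism from the first angle to the second with components $c_0$ and $1_X$. So the exact sequence has class $c\varepsilon_d = \xi$, whence $\xi \circ Hp = 0$. Finally, $\Coker p \cong \Img h$ is in $\Sigma^d\cB$ because $\Sigma^{-d}h \in I$.

(ii): Given a class in $\Ext^i(HX,U)$, first annihilate its image in $\Ext^{i+1}(HX,U')$ by a morphism $X' \to X$. The pulled back class then comes from $\Ext^i(HX',V)$, and can be annihilated in turn. Morphisms with cokernel in $\Sigma^d\cB$ are closed under composition.

(iii): Let $g : Z \to Y$ be in $I$, and let $w : W \to Z$ precede it in a $(d+2)$-angle. Then $Hw$ is an epimorphism, so defines a class in $\Ext^1(HZ,\Ker Hw)$. By $(N_1)$ there is $p : Z' \to Z$ with $\Coker p \in \Sigma^d\cB$ such that $Hp$ factors through $Hw$. By fullness, $u = p - ws$ is in $I$ for some $s : Z' \to W$. Since $gw = 0$, we have $gu = gp$.
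\end{proof}

\begin{Lemma}
\label{lem:factor}
Assume \cb. Let $Y \in \cT$ and $\xi \in \Ext^n_{\cA}(M,HY)$ with $n > d$. There is a subobject $L \subseteq Y$ with $L \in \cB$ and the following properties.
\begin{enumerate}
  \item Identifying $H(Y/L)$ with $HY$, we have $\xi = \delta_{Y,L} \circ \xi_0$ for some $\xi_0 \in \Ext^{n-d-1}_{\cA}(M,H\Sigma^d L)$.
  \item If a morphism $\rho : Y \to Y''$ of $\cT$ satisfies $\rho(L) \in \Sigma^{-d}\cB$, then $H\rho \circ \xi = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): A class of positive degree with values in $U$ is annihilated by a monomorphism $U \to HZ$ with $Z \in \cT$, so comes from a class of one degree less with values in $HZ/U$. Using this $d+1$ times, we write $\xi = \theta\xi_1$, where $\theta$ is the class of an exact sequence
\[
  0 \to HY \to HZ^0 \to \cdots \to HZ^{d-1} \xrightarrow{Hz} HZ^d \to W \to 0
\]
with $Z^j \in \cT$. Here $z$ exists because $H$ is full. Complete it to a $(d+2)$-angle
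\[
  Y' \to X^0 \to \cdots \to X^{d-1} \xrightarrow{z} X^d \to \Sigma^d Y',
\]
where $X^{d-1} = Z^{d-1}$ and $X^d = Z^d$. Let $L'$ be the kernel of $Y' \to X^0$. Then $H\Sigma^d L' \cong \Coker Hz = W$, and we identify these objects.

Let $K^j$ be the kernel of $HZ^j \to HZ^{j+1}$, so $K^0 = HY$. The sequences $0 \to K^j \to HZ^j \to K^{j+1} \to 0$ and $d$-rigidity give, by induction on $j$, that $\Ext^i(\cD,K^j) = 0$ for $1 \leqslant i \leqslant d-1-j$. So for $j \leqslant d-2$, each morphism from an object of $\cD$ to $K^{j+1}$ lifts to $HZ^j$. Working from right to left, we obtain a commutative diagram
\[
  \begin{array}{ccccccccc}
    HY' & \to & HX^0 & \to & \cdots & \to & HX^{d-1} & \to & HX^d \\[2pt]
    {\scriptstyle r}\downarrow\phantom{\scriptstyle r} && \downarrow &&&& \| && \| \\[2pt]
    HY & \to & HZ^0 & \to & \cdots & \to & HZ^{d-1} & \to & HZ^d.
  \end{array}
\]
Write $r = H\lambda$ with $\lambda : Y' \to Y$. Since $HY \to HZ^0$ is a monomorphism, $r$ vanishes on $HL'$. Hence $L = \lambda(L')$ is in $\cB$. The diagram and Lemma \ref{lem:delta} give
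\[
  \theta = H\overline{\lambda} \circ \delta_{Y',L'} = \delta_{Y,L} \circ H\Sigma^d\lambda_0,
\]
which proves (i).

(ii): Set $L'' = \rho(L)$, which is in $\cB$. By Lemma \ref{lem:delta}, the class $H\rho \circ \delta_{Y,L}$ factors through $H\Sigma^d L''$, and this object is zero by hypothesis.
\end{proof}

\begin{Proposition}
\label{pro:A0}
Assume \ca\ and \cb. Then the objects of $\cD$ have injective dimension at most $d$ in $\cA_0$.
\end{Proposition}

\begin{proof}
Let $n > d$. By Lemmas \ref{lem:AR}(iii) and \ref{lem:Deligne}, each class in $\Ext^n_{\cA_0}(M,HY)$ comes from a class in some $\Ext^n_{\cA}(M',HY)$. By Lemma \ref{lem:factor}(i), the latter factors through an object $H\Sigma^d L$ with $L \in \cB$. This object is zero in $\cA_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, the equivalence \textup{(i)} $\Leftrightarrow$ \textup{(ii)}]
If (ii) holds, then $\cM \simeq \cD$ is $d$-abelian by \cite[thm.\ 3.16]{Jasso}.

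Now assume (i). It is known that $\cM$ is $d$-cluster tilting in some abelian category, see \cite{EN} and \cite{Kvamme}; we check directly that $\cA$ is such a category.

We claim that if $k$ is a weak kernel of $f : X \to Y$ in $\cM$, then $\Img Hk = \Ker Hf$. Choose $X'$ and $Y'$ such that $X \oplus X'$ and $Y \oplus Y'$ are in $\cT/I$. Lift $f \oplus 0$ to $\cT$, and let $W \to X \oplus X'$ precede the lift in a $(d+2)$-angle. Its component $w : W \to X$ satisfies $fw = 0$ and $\Img Hw = \Ker Hf$. Since $w$ factors through $k$, the claim follows. The dual claim holds for weak cokernels.

If $Hp$ is an epimorphism, then $p$ is an epimorphism in $\cM$, so ends a $d$-exact complex. By the claim, Lemma \ref{lem:beta}(ii) holds. Hence $H$ is full and $\cD$ is $d$-rigid. Each $U \in \cA$ is the kernel of some $Hf$. Applying $H$ to a left $d$-exact complex ending with $f$ gives a resolution \eqref{equ:Dres} of $U$. Dually there is a coresolution of the same length. Lemma \ref{lem:CT}, with $K = K' = 0$, shows that $\cD$ is $d$-cluster tilting.
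\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, the implications \textup{(ii)} $\Rightarrow$ \textup{(iii)} and \textup{(ii)} $\Rightarrow$ \textup{(iii')}]
Condition \cb\ holds by Lemma \ref{lem:beta}. Let $U \in \cA$, and cut a resolution \eqref{equ:Dres} into short exact sequences $0 \to U_{j+1} \to D_j \to U_j \to 0$ with $U_0 = U$ and $U_{d-1} = D_{d-1}$. By Lemma \ref{lem:N}(i) and (ii) and descending induction, $U_j$ has $(N_{j+1})$. So $U$ has $(N_1)$, and \cad\ holds by Lemma \ref{lem:N}(iii). Since (ii) is self-dual, \ca\ holds too.

By Proposition \ref{pro:A0} and \eqref{equ:Dres}, each object of $\cA_0$ has a finite resolution by objects of injective dimension at most $d$. Hence $\gldim \cA_0 \leqslant d$. This proves \cg\ and the last statement of the theorem.
\end{proof}

\section{Proof of the implication \textup{(iii)} $\Rightarrow$ \textup{(ii)} in Theorem \ref{thm:A}}
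\label{sec:sufficient}

In this section we assume \ca, \cb, and \cg, and construct the sequences required by Lemma \ref{lem:CT}.

\begin{Proposition}
\label{pro:vanish}
\begin{enumerate}
  \item If $n > d$, then each class in $\Ext^n_{\cA}(M,U)$ vanishes on a subobject $M' \subseteq M$ with $M/M' \in \cS$.
  \item Each object of $\cA$ has $(N_i)$ for all $i \geqslant 1$. In particular, \cad\ holds.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Suppose that $e = \gldim \cA_0$ exceeds $d$. The functor $\Ext^e_{\cA_0}(M,-)$ is right exact, and vanishes on $\cD$ by Proposition \ref{pro:A0}. Each object is a quotient of an object of $\cD$, so the functor is zero for every $M$, a contradiction. Hence $\gldim \cA_0 \leqslant d$, and the statement follows from Lemmas \ref{lem:AR}(iii) and \ref{lem:Deligne}.

(ii): Let $i > d$ and $\xi \in \Ext^i(HX,U)$. By (i) and Lemma \ref{lem:AR}(ii), the class $\xi$ vanishes on some $HN_1$ with $N_1 \subseteq X$ and $X/N_1 \in \Sigma^d\cB$. Any morphism $p$ of $\cT$ with image $N_1$ can be used in $(N_i)$.

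For $i \leqslant d$ use descending induction, applying Lemma \ref{lem:N}(i) and (ii) to an exact sequence $0 \to U' \to HY \to U \to 0$ with $Y \in \cT$. Then \cad\ follows from Lemma \ref{lem:N}(iii).
\end{proof}

\begin{Proposition}
\label{pro:zero}
For each $U \in \cA$ there is an exact sequence
\[
  0 \to U \to HY^0 \to \cdots \to HY^{d-1} \to K \to 0
\]
with $Y^j \in \cT$ which represents zero in $\Ext^d_{\cA}(K,U)$.
\end{Proposition}

\begin{proof}
Choose $f : X_1 \to X_0$ in $\cT$ with $U = \Coker Hf$, and complete it to a $(d+2)$-angle
\[
  X_1 \xrightarrow{f} X_0 \to Y^0 \to \cdots \to Y^{d-1} \to \Sigma^d X_1.
\]
This gives an exact sequence of the required shape with $K = \Ker H\Sigma^d f \subseteq H\Sigma^d X_1$. Let $\varepsilon \in \Ext^d(K,U)$ be its class. We will change $f$ so that the class becomes zero.

By Proposition \ref{pro:vanish}(i), the image of $\varepsilon$ under the connecting map
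\[
  \Ext^d(K,U) \to \Ext^{d+1}\big( (H\Sigma^d X_1)/K, U \big)
\]
vanishes on some $V/K$, where $K \subseteq V \subseteq H\Sigma^d X_1$ and $(H\Sigma^d X_1)/V \in \cS$. By naturality of connecting maps, $\varepsilon$ is the restriction of a class $\widetilde{\varepsilon} \in \Ext^d(V,U)$.

By Lemma \ref{lem:AR}(ii), there is $q : Z \to \Sigma^d X_1$ in $\cT$ with $\Coker q \in \Sigma^d\cB$ and $\Img Hq \subseteq V$. Since $U$ has $(N_d)$, we can precompose $q$ with another morphism, keeping these properties, so that $\widetilde{\varepsilon}$ pulls back to zero along $HZ \to V$.

Set $p = \Sigma^{-d}q$ and $f' = fp$. Then $\Coker p \in \cB$, so $Hp$ is an epimorphism and $\Coker Hf' = U$. Complete $f'$ to a $(d+2)$-angle, and let $\varepsilon' \in \Ext^d(K',U)$ be the resulting class, where $K' \subseteq HZ$. By (F3), the pair $(p,1_{X_0})$ extends to a morphism from the new angle to the old one. Hence $\varepsilon' = \varepsilon\kappa$, where $\kappa : K' \to K$ is the restriction of $Hq$. So $\varepsilon'$ is the pullback of $\widetilde{\varepsilon}$ along $K' \to K \to V$. This morphism equals $K' \to HZ \to V$, and therefore $\varepsilon' = 0$.
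\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, the implications \textup{(iii)} $\Rightarrow$ \textup{(ii)} and \textup{(iii')} $\Rightarrow$ \textup{(ii)}]
Assume (iii). Then $H$ is full and $\cD$ is $d$-rigid by Lemma \ref{lem:beta}. By Proposition \ref{pro:vanish}(ii), statement (iii') holds, and (iii') is statement (iii) for $\cT^{\op}$. So Proposition \ref{pro:zero} and its dual both apply, and $\cD$ is $d$-cluster tilting by Lemma \ref{lem:CT}. The implication (iii')$\Rightarrow$(ii) is dual.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}
\label{sec:B}

In this section the equivalent statements of Theorem \ref{thm:A} are assumed, so all the results above and their duals are available. For $Y \in \cT$, consider the following two families of subobjects of $H\Sigma^d Y$:
\[
  \mathfrak{L}(Y) = \{ H\Sigma^d L \mid L \subseteq Y,\ L \in \cB \}, \qquad
  \mathfrak{D}(Y) = \{ H\Sigma^d Y_1 \mid Y_1 \subseteq Y \text{ is dense} \}.
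\]
The first is closed under finite sums and the second under finite intersections.

\begin{Lemma}
\label{lem:endo}
Let $P$ be a projective direct summand of $HY$, with inclusion $\iota$ and projection $\pi$. For each dense subobject $Y_1 \subseteq Y$, there is $\rho : Y \to Y$ with $H\rho = \iota\pi$ and $\Img \rho \subseteq Y_1$.
\end{Lemma}

\begin{proof}
Choose $q : Y' \to Y$ in $\cT$ with image $Y_1$. Then $Hq$ is an epimorphism, so $\iota = Hq \circ \iota'$ for some $\iota'$. By fullness $\iota'\pi = Hs$ for some $s$, and we set $\rho = qs$.
\end{proof}

\begin{Proposition}
\label{pro:Gorenstein}
Suppose that $\mathfrak{L}(Y)$ has a largest member or that $\mathfrak{D}(Y)$ has a smallest member. Then each projective direct summand $P$ of $HY$ has injective dimension at most $d$.
\end{Proposition}

\begin{proof}
We first find a dense $Y_1 \subseteq Y$ such that each $L \subseteq Y_1$ with $L \in \cB$ satisfies $H\Sigma^d L = 0$.

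If $H\Sigma^d L_0$ is the largest member of $\mathfrak{L}(Y)$, use Lemma \ref{lem:alpha} to choose a dense $Y_1$ with $Y_1 \cap L_0 \in \Sigma^{-d}\cB$. For $L$ as above, $H\Sigma^d L \subseteq H\Sigma^d Y_1 \cap H\Sigma^d L_0 = 0$.

If $H\Sigma^d Y_1$ is the smallest member of $\mathfrak{D}(Y)$, let $L$ be as above and choose a dense $Y_2 \subseteq Y$ with $Y_2 \cap L \in \Sigma^{-d}\cB$. Then $H\Sigma^d L \subseteq H\Sigma^d Y_1 \subseteq H\Sigma^d Y_2$, so $H\Sigma^d L = H\Sigma^d(Y_2 \cap L) = 0$.

Now take $\rho$ from Lemma \ref{lem:endo}. Let $\xi \in \Ext^n(M,P)$ with $n > d$, and let $L \subseteq Y$ be given by Lemma \ref{lem:factor} for the class $\iota\xi$. Then $\rho(L)$ is in $\cB$ and is contained in $Y_1$, so it is in $\Sigma^{-d}\cB$. Lemma \ref{lem:factor}(ii) gives $\iota\xi = H\rho \circ \iota\xi = 0$, whence $\xi = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
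(i): By duality it is enough to treat injective dimension. Suppose that $U$ has injective dimension $n$ with $d < n < \infty$. Then $\Ext^n(-,U)$ sends monomorphisms to surjections. Each object of $\cA$ embeds in some $HX$ with $X \in \cT$, so we obtain a contradiction by showing that each $\xi \in \Ext^n(HX,U)$ is zero.

By Proposition \ref{pro:vanish}(i) and Lemma \ref{lem:AR}(ii), the class $\xi$ comes from $\Ext^n(HN,U)$ for a quotient $N$ of $X$ with $N \in \Sigma^d\cB$. Embed $N$ in an object $X' \in \cT$, and let $\rho : X \to X'$ be the composition. By the surjectivity just noted, $\xi = \xi' \circ H\rho$ for some $\xi' \in \Ext^n(HX',U)$. The dual of Lemma \ref{lem:factor}(ii) provides a quotient $X' \to C$ such that $\xi' \circ H\rho = 0$ if the image of $X \to X' \to C$ is in $\Sigma^d\cB$. This image is a quotient of $N$, so $\xi = 0$.

(ii): Each projective object of $\cA$ is a direct summand of some $HY$ with $Y \in \cT$.

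(1): Since $H$ is full, it sends an indecomposable object to zero or to an object with local endomorphism ring. By the Krull--Schmidt theorem, it is enough to consider a non-zero projective object $HY$ with $Y$ indecomposable. If $Y_1 \subseteq Y$ is dense, Lemma \ref{lem:endo} gives $\rho$ with $H\rho = 1$ and $\Img \rho \subseteq Y_1$. As $\End Y$ is local and $HY \neq 0$, the morphism $\rho$ is invertible, so $Y_1 = Y$. Thus Proposition \ref{pro:Gorenstein} applies. The statement on injectives is dual.

(2): If $\cA$ is noetherian, then $\mathfrak{L}(Y)$ has a maximal member, which is the largest. If $\cA$ is artinian, then $\mathfrak{D}(Y)$ has a smallest member. So Proposition \ref{pro:Gorenstein} applies, and the statement on injectives is again dual.

(3): By Lemma \ref{lem:identify}(ii), each $Y$ has a smallest dense subobject. So $\mathfrak{D}(Y)$ has a smallest member, and Proposition \ref{pro:Gorenstein} gives the statement on projectives. In $\cF^{\op}$, the object $Y/tY$ is the largest subobject of $Y$ belonging to $\cB^{\op}$. So the family $\mathfrak{L}(Y)$ formed for $\cT^{\op}$ has a largest member, and Proposition \ref{pro:Gorenstein} for $\cT^{\op}$ gives the statement on injectives.
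\end{proof}

\section{Proof of Theorem \ref{thm:C} and Corollary \ref{cor:CY}}
\label{sec:C}

Here $\cT$, $\cP$, and $\cQ$ are as in Theorem \ref{thm:C}, and we identify $\cA$ with $\modf \cP$ by Lemma \ref{lem:identify}(ii). For $P \in \cP$, the object $HP$ is projective and $\cT(P,Y) \cong \Hom_{\cA}(HP,HY)$. The subcategory $\Sigma^{\pm d}\cB$ consists of the functors vanishing on $\Sigma^{\pm d}\cP$.

The first lemma is a version of \cite[props.\ 4.4, 4.5, and 5.3]{JJ} for the present setting.

\begin{Lemma}
\label{lem:b}
Conditions \textup{(b)} and \cb\ are equivalent.
\end{Lemma}

\begin{proof}
Let $X$ be indecomposable with $HX \neq 0$. Consider a complex
\begin{equation}
\label{equ:Tcomplex}
  T_d \to \cdots \to T_0 \xrightarrow{f} X
\end{equation}
with $T_i \in \cP$ which $H$ sends to the beginning of a projective resolution of $HX$. Such complexes exist. For $Y \in \cT$, the sequence
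\begin{equation}
\label{equ:Homcomplex}
  \cT(X,Y) \to \cT(T_0,Y) \to \cdots \to \cT(T_d,Y)
\end{equation}
is exact if and only if $\cT(X,Y) \to \Hom(HX,HY)$ is surjective and $\Ext^i(HX,HY) = 0$ for $1 \leqslant i \leqslant d-1$.

If (b) holds, then \eqref{equ:Tcomplex} can be chosen as part of a $(d+2)$-angle. So \eqref{equ:Homcomplex} is exact, and \cb\ follows from Lemma \ref{lem:beta}.

Conversely, assume \cb, and choose \eqref{equ:Tcomplex} with $f$ right minimal. Then \eqref{equ:Homcomplex} is exact for all $Y$. The objects of $\cT$ are injective and cogenerate $\cF$, so \eqref{equ:Tcomplex} is exact in $\cF$. Complete $f$ to a $(d+2)$-angle
\[
  X_d \to \cdots \to X_1 \to T_0 \xrightarrow{f} X \xrightarrow{h} \Sigma^d X_d.
\]
Then $h \in I$. After removing trivial direct summands, which is allowed by (F1), the morphisms $X_i \to X_{i-1}$ with $i \geqslant 2$ are in the radical. So is $X_1 \to T_0$, since $f$ is right minimal. So is $h$, since otherwise $h$ would be a split monomorphism and $f$ would be zero.

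The comparison theorem for projective resolutions in $\cF$ gives chain maps with components $a_i : X_i \to T_i$ and $b_i : T_i \to X_i$ which extend the identities of $T_0$ and $X$. It also gives a homotopy $b_i a_i - 1 = \partial s_i + s_{i-1}\partial$ for $1 \leqslant i \leqslant d$, where $\partial$ is the differential of the long exact sequence of the angle. The differentials into and out of $X_i$ are in the radical, so $b_i a_i$ is invertible. Hence $X_i \in \cP$, and the angle is as required in (b).
\end{proof}

\begin{Lemma}
\label{lem:s}
Condition \textup{(s)} is equivalent to \cad, and condition \textup{(s')} is equivalent to \ca.
\end{Lemma}

\begin{proof}
Note that $H(\Sigma^{-d}p)$ is an epimorphism if and only if each morphism from an object of $\Sigma^d\cP$ to the target of $p$ factors through $p$.

(s)$\Rightarrow$\cad: Let $g : Z \to Y$ be in $I$. By (s), a right $\Sigma^d\cP$-approximation of $Z$ has the form $p = (p_1,p_2) : Z_1 \oplus Z_2 \to Z$ with $Z_1 \in \cP$ and $HZ_2 = 0$. Then $gp_1 = 0$, so we can take $u = (0,p_2)$.

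\cad$\Rightarrow$(s): Let $Z \in \Sigma^d\cP$ be indecomposable. Let $f : P_0 \to Z$ be a right $\cP$-approximation, and let $g$ follow $f$ in a $(d+2)$-angle. Then $g \in I$. Take $p$ and $u$ as in \cad. There is $s$ with $ps = 1_Z$, so $g(1_Z - us) = 0$ and $1_Z = us + ft$ for some $t$. As $\End Z$ is local, either $us$ is invertible and $HZ = 0$, or $ft$ is invertible and $Z \in \cP$.

(s')$\Rightarrow$\ca: We use Lemma \ref{lem:alpha} with $N_1 = tN$. Let $X \in \Sigma^{-d}\cP$ be indecomposable. If $X \in \cP$, then $L(X) = 0$. Otherwise $\cT(X,\cP) = 0$, so $N_1(X) = 0$. Hence $N_1 \cap L \in \Sigma^{-d}\cB$.

\ca$\Rightarrow$(s'): Let $X \in \Sigma^{-d}\cP$ be indecomposable, and let $g : X \to P$ be non-zero with $P \in \cP$. Let $f : P_0 \to X$ be a right $\cP$-approximation. Set $N = \Coker gf$ and $L = \Img g/\Img gf$. Then $L$ is a quotient of $\Coker f$, so is in $\cB$. As a quotient of $P$, the object $N$ has no proper dense subobject. Lemma \ref{lem:alpha} gives $L \in \Sigma^{-d}\cB$, so $L(X) = 0$. Hence $g = gft$ for some $t : X \to P_0$. Since $g \neq 0$, the element $1_X - ft$ is not invertible. So $ft$ is invertible and $X \in \cP$.
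\end{proof}

\begin{Lemma}
\label{lem:g}
If \textup{(s)} or \textup{(s')} holds, then $\cQ$ is contravariantly finite and $\cA_0 \simeq \modf \cQ$.
\end{Lemma}

\begin{proof}
Either condition implies that each morphism from $\Sigma^{-d}\cP$ to $\cP$ factors through $\cQ$. Indeed, a non-zero such morphism between indecomposables has its target in $\cQ$ under (s), and its source in $\cQ$ under (s').

Given $X \in \cT$, take a right $\cP$-approximation $P \to X$ and a right $\Sigma^{-d}\cP$-approximation $Z \to P$. Factor the latter through $Q \in \cQ$. Then $Q \to P \to X$ is a right $\cQ$-approximation.

The Serre subcategory $\Sigma^{-d}\cE$ is generated by $\cB$ and $\Sigma^{-d}\cB$, so its objects vanish on $\cQ$. Conversely, let $N$ vanish on $\cQ$. A morphism from an object of $\Sigma^{-d}\cP$ to $tN$ lifts to an object of $\cP$, so factors through $\cQ$ and is zero. Hence $tN \in \Sigma^{-d}\cB$ and $N/tN \in \cB$, so $N \in \Sigma^{-d}\cE$. Lemma \ref{lem:identify}(ii) for $\cQ$ now gives $\modf \cQ \simeq \cF/\Sigma^{-d}\cE \simeq \cA_0$.
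\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The category $\cT/I$ is Krull--Schmidt, so it has split idempotents. If $H$ is full, its essential image is therefore $\cD$. So statements (i) and (ii) coincide with those of Theorem \ref{thm:A}. Statements (iii) and (iii') are equivalent to those of Theorem \ref{thm:A} by Lemmas \ref{lem:b}, \ref{lem:s}, and \ref{lem:g}. The last sentence follows from Theorem \ref{thm:B}(ii) and from $\gldim \cA_0 \leqslant d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CY}]
Set $\cP = \add T$, and write $D$ for duality over the base field. The Serre functor commutes with $\Sigma^d$ up to isomorphism.

``Only if'': Conditions (b) and (s) hold and $\cQ = 0$, so $\cT/I$ is $d$-abelian by Theorem \ref{thm:C}. We have $\cT(T,\Sigma^{-d}ST) \cong D\cT(T,\Sigma^d T) = 0$. Hence, in the angle \eqref{equ:resolution} for $X = \Sigma^{-d}ST$, the morphism $h$ is a split monomorphism. So $S\cP \subseteq \Sigma^{2d}\cP$, and counting indecomposables gives equality.

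``If'': Conditions (b), (s), and (g) hold by Theorem \ref{thm:C}, and the autoequivalence $\sigma = S\Sigma^{-2d}$ satisfies $\sigma\cP = \cP$.

We first show $\cQ = 0$. Let $X \in \cQ$ be indecomposable. Then $SX \cong \Sigma^d(\sigma\Sigma^d X)$ with $\sigma\Sigma^d X \in \cP$, and $\cT(X,SX) \neq 0$. So $SX \in \cP$ by (s). Hence $\Sigma^{2d}X \in \cP$ and $\Sigma^d X \in \cQ$. As $\cQ$ has finitely many indecomposables, $\Sigma^d\cQ = \cQ$. Also $\sigma\cQ = \cQ$, so $S\cQ = \cQ$. The endomorphism algebra of an additive generator of $\cQ$ is therefore self-injective, and by (g) it is semisimple.

Let $X \in \cQ$ and $Y \in \cT$ be indecomposable. By Serre duality, a non-zero morphism $X \to Y$ is the first part of a non-zero composition $X \to Y \to SX$. The composition is invertible since $\cQ$ is semisimple, so $X \cong Y$. The same holds for a non-zero morphism $Y \to X$, using $S^{-1}X$. Thus $\cQ$ is a semisimple $\Sigma^d$-stable direct factor of $\cT$, and the hypotheses force $\cQ = 0$. By (s) we get $\cT(T,\Sigma^d T) = 0$.

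Let $\cV$ be the class of indecomposables $Z$ with $HZ = 0$ and $Z \notin \Sigma^d\cP$, and let $\cU$ be the class of the other indecomposables. Each $X \in \cU$ has an angle \eqref{equ:resolution}, given by (b) or by a trivial angle. It remains to show that $\cV$ is empty.

The ideal $I$ also consists of the morphisms annihilated by $\cT(-,ST)$. So Theorem \ref{thm:C} for $\cT^{\op}$ and $S\cP$ shows that each indecomposable $X$ with $HX \neq 0$ has a $(d+2)$-angle
\begin{equation}
\label{equ:coresolution}
  \Sigma^{-d}E^d \to X \to E^0 \to \cdots \to E^d
\end{equation}
with $E^i \in S\cP = \Sigma^{2d}\cP$.

Let $Z \in \cV$. Then $\cT(Z,\Sigma^{2d}\cP) = \cT(Z,S\cP) = 0$, so $\Sigma^{-d}Z \notin \Sigma^d\cP$. If $H\Sigma^{-d}Z \neq 0$, then $h$ vanishes in the angle \eqref{equ:resolution} for $\Sigma^{-d}Z$. This gives $\Sigma^{-d}Z \in \cP$, which is false. So $\Sigma^{-d}Z \in \cV$. Similarly $\Sigma^d Z \notin \Sigma^d\cP$, since $HZ = 0$. If $H\Sigma^d Z \neq 0$, then the first morphism vanishes in the angle \eqref{equ:coresolution} for $\Sigma^d Z$. This gives $\Sigma^d Z \in \Sigma^{2d}\cP$, which is false. So $\Sigma^d Z \in \cV$.

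Hence $\Sigma^d\cV = \cV$. Also $\sigma\cV = \cV$, so $S\cV = \cV$. We now have $\cT(\cP,\cV) = \cT(\Sigma^d\cP,\cV) = 0$, and the angles \eqref{equ:resolution} give $\cT(\cU,\cV) = 0$. By Serre duality $\cT(\cV,\cU) = 0$. Since $\cT$ is connected and $T \neq 0$, the class $\cV$ is empty.
\end{proof}

\section{Two classes of examples}
\label{sec:examples}

The first class shows, for every $d$, that none of the three conditions can be omitted from Theorem \ref{thm:A}(iii) or Theorem \ref{thm:C}(iii), and that the dimension bounds are attained. The second concerns functors which need not be representable, and ideals which are not homological. Let $k$ be an algebraically closed field, and give the quivers $A_n$ the linear orientation.

\begin{Example}
The algebra $\Lambda = kA_{d+1}/\rad^2$ has global dimension $d$. Its projective modules and its simple injective module generate a $d$-cluster tilting subcategory. Let $\cT \subseteq \Db(\modf \Lambda)$ be the associated $(d+2)$-angulated category, as in \cite[exa.\ 7.2]{JJ}. Its indecomposables can be labelled $X_i$ with $i \in \BZ$, so that $\Sigma^d X_i = X_{i+d+2}$ and
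\[
  \cT(X_i,X_j) \cong
  \begin{cases}
    k & \text{if } j \in \{ i,i+1 \}, \\
    0 & \text{otherwise.}
  \end{cases}
\]
There are $(d+2)$-angles $X_i \to X_{i+1} \to \cdots \to X_{i+d+2}$ with non-zero morphisms. They give the minimal projective resolutions of the simple objects of $\cF$.

For $J \subseteq \BZ$, let $\cP = \add \{ X_j \mid j \in J \}$. The indecomposables outside $\cP$ on which $H$ is non-zero are the $X_i$ with $i \notin J$ and $i-1 \in J$. Condition (b) says that $i-1,\ldots,i-d-1 \in J$ for each such $i$, and condition (s) says that $i-d-2 \notin J$ for each such $i$. Together they say that each maximal interval in $J$ which is bounded above has exactly $d+1$ elements. Given this, (g) holds if and only if $J$ contains no interval which is unbounded above. So $\cT/I$ is $d$-abelian if and only if all maximal intervals in $J$ have $d+1$ elements.

Of the conditions (b), (s), and (g), only (b) fails for $J = \{0\}$, only (s) fails for $J = \{0,\ldots,d+1\}$, and only (g) fails for $J = \BZ$. In the first two cases $\cA_0 = 0$, since the objects of $\cF$ have finite length and each simple object is in $\cB$ or $\Sigma^d\cB$. So the same three sets separate \cb, \ca, and \cg.

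Finally, let $0 \leqslant r \leqslant d$ and $J = \{0,\ldots,d\} \cup \{d+2+r,\ldots,2d+2+r\}$. Then $\cT/I$ is $d$-abelian and $\cP$ is not rigid. We have $\cQ = \add \{ X_r,\ldots,X_d \}$, so $\gldim \cA_0 = d-r$, while $\cA \simeq \modf(\Lambda \times \Lambda)$ has global dimension $d$.
\end{Example}

\begin{Example}
Let $d = 1$ and let $\cG$ be an abelian category of finite global dimension. Then there is a full, essentially surjective, homological functor from a triangulated category to $\cG$ if and only if $\cG$ is hereditary. Indeed, if $\cG$ is hereditary, then each object of $\Db(\cG)$ is the sum of its shifted cohomology objects, so zeroth cohomology is such a functor. The converse follows from Lemma \ref{lem:identify}(i) and Theorem \ref{thm:B}(i). For instance, the category of coherent sheaves on a smooth projective variety arises in this way exactly when the dimension is at most $1$.

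It is essential here that the functor is homological. Let $P_1 \subset P_2 \subset P_3$ be the indecomposable projective $kA_3$-modules, and consider the path of irreducible morphisms
\[
  P_2 \xrightarrow{a} P_3 \xrightarrow{b} P_3/P_1 \xrightarrow{c} P_3/P_2 \xrightarrow{e} \Sigma P_2
\]
in $\Db(\modf kA_3)$. Divide by the ideal generated by all the other indecomposable objects. Then $ba$ and $ec$ become zero, since they factor through $P_2/P_1$ and $\Sigma P_1$, while $cb$ remains non-zero. The quotient is equivalent to $\modf(kA_3/\rad^2)$, an abelian category of global dimension $2$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BLH} M.\ Barakat and M.\ Lange-Hegermann, \emph{On the Ext-computability of Serre quotient categories}, J.\ Algebra \textbf{420} (2014); arXiv:1212.4068.

\bibitem{Bel} A.\ Beligiannis, \emph{Rigid objects, triangulated subfactors and abelian localizations}, Math.\ Z.\ \textbf{274} (2013), 841--883.

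\bibitem{Deligne} P.\ Deligne, \emph{Cohomologie \`a support propre et construction du foncteur $f^!$}, appendix to R.\ Hartshorne, \emph{Residues and duality}, Lecture Notes in Math.\ \textbf{20}, Springer, 1966.

\bibitem{EN} R.\ Ebrahimi and A.\ Nasr-Isfahani, \emph{Higher Auslander's formula}, Int.\ Math.\ Res.\ Not.\ IMRN (2022).

\bibitem{Gabriel} P.\ Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull.\ Soc.\ Math.\ France \textbf{90} (1962), 323--448.

\bibitem{GKO} C.\ Geiss, B.\ Keller, and S.\ Oppermann, \emph{$n$-angulated categories}, J.\ Reine Angew.\ Math.\ \textbf{675} (2013), 101--120.

\bibitem{GJ} B.\ Grimeland and K.\ M.\ Jacobsen, \emph{Abelian quotients of triangulated categories}, J.\ Algebra \textbf{439} (2015), 110--133; arXiv:1501.03021.

\bibitem{Iyama} O.\ Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv.\ Math.\ \textbf{226} (2011), 1--61.

\bibitem{JJ} K.\ M.\ Jacobsen and P.\ J\o rgensen, \emph{$d$-abelian quotients of $(d+2)$-angulated categories}, J.\ Algebra \textbf{521} (2019), 114--136; arXiv:1712.07851.

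\bibitem{Jasso} G.\ Jasso, \emph{$n$-abelian and $n$-exact categories}, Math.\ Z.\ \textbf{283} (2016), 703--759.

\bibitem{KR} B.\ Keller and I.\ Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv.\ Math.\ \textbf{211} (2007), 123--151.

\bibitem{KZ} S.\ K\"onig and B.\ Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math.\ Z.\ \textbf{258} (2008), 143--160.

\bibitem{Krause} H.\ Krause, \emph{Cohomological quotients and smashing localizations}, Amer.\ J.\ Math.\ \textbf{127} (2005), 1191--1246.

\bibitem{Kvamme} S.\ Kvamme, \emph{Axiomatizing subcategories of abelian categories}, J.\ Pure Appl.\ Algebra \textbf{226} (2022).

\bibitem{LZ} Y.\ Liu and P.\ Zhou, \emph{From $n$-exangulated categories to $n$-abelian categories}, J.\ Algebra \textbf{579} (2021); arXiv:2006.02223.

\bibitem{OT} S.\ Oppermann and H.\ Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J.\ Eur.\ Math.\ Soc.\ \textbf{14} (2012), 1679--1737.

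\bibitem{ZZ} P.\ Zhou and B.\ Zhu, \emph{$n$-abelian quotient categories}, J.\ Algebra \textbf{527} (2019), 264--279; arXiv:1807.06733.

\end{thebibliography}

\end{document}
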